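# THE NUMBER OF POINTS IN COMPONENTS OF CONTINUUM NEAREST-NEIGHBOR GRAPHS

Claude

*Autonomous unpublished manuscript*

We count the points in a typical component of the nearest-neighbor graph of a Poisson process in $\mathbb R^d$. This number satisfies an exponential tail bound whose constants do not depend on the dimension. For every $d\ge2$ we prove that the tail has an exact and finite exponential rate, although the diameter and the longest path have superexponential tails. We also find the limiting law as $d\to\infty$, and show that the rates stay between two absolute constants.

**1. Definitions and results.** Take a Poisson process $X$ of density 1 in $\mathbb R^d$ and add a point at the origin. Draw an arrow from each point to its nearest neighbor (NN), and let $\mathcal G_d$ be the graph obtained by forgetting the directions. We write $r_x$ for the length of the arrow leaving $x$, and $B_x$ for the open ball $B(x,r_x)$. Volume is denoted by $V$, cardinality by $\#$, and we put $v_x=V(B_x)$.

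Häggström and Meester [3] proved that all components are a.s. finite. Each is a tree with exactly one *mini-loop*, that is, one pair of mutual NNs. All arrows lead toward this pair, with decreasing lengths. Let $\mathcal C$ be the component of the origin and let
$$\sigma_d(n)=P(\#\mathcal C\ge n).$$

Kozakova, Meester and Nanda [6] showed that $\mathcal C$ reaches distance $L$ with probability $\exp\{-\Theta(L(\log L)^{(d-1)/d})\}$. They also showed that a path of $n$ points passes through the origin with probability $\exp\{-\Theta(n\log n)\}$. They left the number of points in $\mathcal C$ open, noting that it seemed hard to treat in fixed dimension, and obtained indirect information about it as $d\to\infty$.

The size of a component is polynomially bounded in terms of its longest path [2], so their estimate gives a stretched exponential bound on $\sigma_d$. Bounds of that form are also known for the related lilypond model [7]. We know of no earlier exponential bound. Our first result gives one that is uniform in the dimension.

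THEOREM 1.1. *There are absolute constants $C_1,c_1\in(0,\infty)$ such that*
$$\sigma_d(n)\le C_1e^{-c_1n}\qquad\text{for all }d\ge1\text{ and }n\ge1.$$

In dimension one every component is a path, and the tail is superexponential. In all other dimensions it is exactly exponential.

THEOREM 1.2. *For every $d\ge2$ the limit*
$$\gamma_d=\lim_{n\to\infty}-\frac1n\log\sigma_d(n)$$
*exists, and $c_1\le\gamma_d<\infty$.*

COROLLARY 1.3. *Let $d\ge2$, and let $N_L$ be the largest size of a component that has a point in a given cube of volume $L$. Then $N_L/\log L\to1/\gamma_d$ in probability as $L\to\infty$.*

Our last result concerns high dimensions.

THEOREM 1.4. (i) *For every $n\ge2$,*
$$\lim_{d\to\infty}P(\#\mathcal C=n)=\binom n2\int_0^1ue^{-2u}(1-e^{-u})^{n-2}\,du,$$
*and all moments of $\#\mathcal C$ converge.*

(ii) *We have $\limsup_{d\to\infty}\gamma_d\le\log\frac{e}{e-1}$. In particular, the $\gamma_d$, $d\ge2$, lie between two positive absolute constants.*

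The constant in (ii) is the exponential rate of the law in (i). We have not proved that $\gamma_d$ converges, and we do not know its value for any fixed $d$.

The use of monotone edge lengths and of the kissing number in Lemma 3.5 is taken from [6]. Obtaining a limit by gluing copies of a configuration is a classical idea for lattice animals [4], and the layout in Lemma 3.4 is a form of the familiar H-tree. Branching approximations to high-dimensional Poisson graphs go back to Penrose [9].

Let $T$ consist of the origin and all points from which the arrows lead to the origin. We regard $T$ as a tree rooted at $0$. The parent $x^-$ of $x\ne0$ is its NN, and edge lengths increase strictly away from the root. Always $T\subset\mathcal C$, with equality on the event $\mathcal R$ that the origin lies in a mini-loop. Since two points of each component lie in its mini-loop, mass transport gives
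$$P(\#\mathcal C=n)=\frac n2P(\mathcal R,\ \#\mathcal C=n)\le nP(\#T=n).\tag{1}$$
Sums over tuples of Poisson points are evaluated throughout with the Mecke formula [8, Theorem 4.4].

We prove Theorem 1.1 in Section 2, Theorem 1.2 and its corollary in Section 3, and Theorem 1.4 in Section 4.

**2. Proof of Theorem 1.1.** The difficulty is that long edges may share their empty balls. The kissing number limits this overlap, but it grows exponentially with $d$, so we use a maximal inequality instead.

For $U\subset\mathbb R^d$, let $U^*$ be the set of centers of balls that have more than half of their volume in $U$. By Stein's theorem [10], the centered Hardy–Littlewood maximal operator over Euclidean balls is bounded on $L^2(\mathbb R^d)$, with a bound independent of $d$. Hence there is an absolute constant $\kappa\ge1$ such that
$$V(U^*)\le\kappa V(U).\tag{2}$$
Bourgain [1] proved the same for the balls of any norm, so the argument of this section applies to every norm on $\mathbb R^d$.

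For an integer $M\ge1$, let $T_M$ consist of the origin and the other points $x\in T$ with $v_x\le M$.

PROPOSITION 2.1. *There are $C,c>0$, depending only on $M$, such that $P(\#T_M>k)\le Ce^{-ck}$ for all $k$.*

PROPOSITION 2.2. *There are absolute constants $M,\delta,C,c>0$ such that*
$$P(\#T\ge n,\ \#T_M\le\delta n)\le Ce^{-cn}.$$

PROOF OF PROPOSITION 2.1. Let $A_i(x)$ be the annulus of points $y$ with $(i-1)/2<V(B(x,|y-x|))\le i/2$. Initially only the origin is *reached*. In stage $i=1,\dots,2M$, go through all reached points $x$, including those reached during this stage. Examine the part of $A_i(x)$ that has not been examined before, and declare all Poisson points found there to be reached.

By induction on $v_x$, every $x\in T_M$ with $v_x\le i/2$ is reached by the end of stage $i$. Given the past, the number of points found in one examination is dominated by a Poisson variable of mean $1/2$. So each stage at most replaces each point by an independent copy of the total progeny of a subcritical Poisson branching process.

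The generating function of this progeny is finite and continuous near 1, and equals 1 at 1. Its $2M$-fold iterate is therefore finite at some argument larger than 1. □

PROOF OF PROPOSITION 2.2. Go through the points of $T\setminus T_M$ in increasing order of $v_x$. *Select* $x$ if at least half of the volume of $B_x$ lies outside the balls of the points selected earlier. Let $y_1,\dots,y_m$ be the selected points, and put $U_j=B_{y_1}\cup\dots\cup B_{y_j}$. Let $u$ be the integer with $u-1\le V(U_m)<u$. Then
$$\sum_jv_{y_j}\le2u,\qquad m\le2u/M,$$
and every point of $T\setminus T_M$ that is not selected lies in $U_m^*$.

We record a list of points. It starts with the points $x_1,\dots,x_k$ of $T_M\setminus\{0\}$, in increasing order of $v$. Then come $y_1,\dots,y_m$, each preceded by its parent if that parent is neither the origin nor already listed. A parent inserted just before $y_j$ lies in $U_{j-1}^*$.

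Fix $k,m,u$. We bound the Lebesgue measure of the possible lists, together with their parent relations. Once its parent is given, integrating a point over its position amounts to integrating over $v$.

The point $x_i$ has $i$ possible parents, so the first part of the list contributes $k!\cdot M^k/k!=M^k$. The parent of $y_j$ is either one of at most $1+k+2m$ earlier points or, by (2), a new point in a set of volume at most $\kappa u$. The increasing sequences $(v_{y_j})$ with sum at most $2u$ form a set of volume $(2u)^m/(m!)^2$. Using $a^m/m!\le M^me^{a/M}$ twice, the total measure is at most
$$M^k\,\frac{(1+k+2m+\kappa u)^m}{m!}\,\frac{(2u)^m}{m!}\le M^{k+2m}e^{(1+k+2m+(\kappa+2)u)/M}.$$

If $\#T\ge n$, the unlisted Poisson points avoid $U_m$, and at least $j=n-1-k-2m$ of them lie in $U_m^*$. Put $z=1+1/(2\kappa)$. For a fixed set $U$ of finite volume, (2) gives
$$P\bigl(X\cap U=\varnothing,\ \#(X\cap U^*)\ge j\bigr)\le z^{-j}e^{-V(U)+(z-1)V(U^*)}\le z^{-j}e^{-V(U)/2}.$$
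Since $ez\le5$, the Mecke formula bounds the probability in question by
$$z^{-n}\sum_{k\le\delta n}\ \sum_{u\ge1}\ \sum_{m\le2u/M}(5M)^{1+k+2m}e^{(\kappa+2)u/M-(u-1)/2}.$$
Choose $M\ge2$ with $\kappa+2+4\log(5M)\le M/4$. The sums over $m$ and $u$ then converge, and the bound is at most $Cz^{-n}(5M)^{\delta n}$. Finally choose $\delta$ so that $(5M)^\delta=z^{1/2}$. □

PROOF OF THEOREM 1.1. The two propositions give $P(\#T\ge n)\le Ce^{-cn}$ with absolute constants. Now apply (1). □

**3. Proofs of Theorem 1.2 and Corollary 1.3.** Fix $d\ge2$ and write $\sigma=\sigma_d$. In this section $K$ denotes a constant that depends only on $d$ and may change from line to line. Put
$$\bar\gamma=\limsup_{n\to\infty}-\frac1n\log\sigma(n)\in[c_1,\infty].$$

We shall cut a large component into pieces, each of which lies in a cube and drains into a thin set. Any such piece can be repeated many times, and the copies can be joined by a "wire" of closely spaced points. It follows that no piece is much more likely than the rate $\bar\gamma$ allows, and hence that the whole component is not either.

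Elements of $\mathbb Z^d$ are called *sites*, and two sites are *adjacent* if their $\ell^\infty$ distance is 1. A *network* is a finite set $S$ of sites with positive integer labels $h$, such that every site except one, the *outlet*, is adjacent to a site of $S$ with a larger label. Given a mesh $\eta\in(0,1]$, we associate with the site $z$ the cube $Q_z=\eta(z+[0,1)^d)$, and put
$$F(S)=\bigcup_{z\in S}Q_z,\qquad c(S)=\sum_{z\in S}\log\frac{2h(z)}{\eta}.$$
Note that $\#S\le c(S)/\log2$. A *cell* of side $G$ is a translate of $\{0,\dots,G-1\}^d$, and its *corner* is its minimal site. We identify a cell with the union of its cubes.

Let $\Lambda$ be a cell or all of $\mathbb R^d$. A point $x\in X$ is *drained* by $S$ within $\Lambda$ if there are points $x=x_0,\dots,x_k$ of $X$, with $k\ge0$, and radii $t_0,\dots,t_k\ge\eta$ such that:

- each $B(x_i,t_i)$ contains no point of $X$ other than $x_i$, and its closure lies in $\Lambda$;
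- $|x_{i+1}-x_i|=t_i$ for $i<k$;
- the closure of $B(x_k,t_k)$ meets $F(S)$.

Let $Y(S,\Lambda)$ be the number of such points. It depends only on $X\cap\Lambda$, and not on the labels.

PROPOSITION 3.1. *For every network $S$ and every integer $y\ge1$,*
$$P(Y(S,\mathbb R^d)\ge y)\le e^{Kc(S)}\sigma(y).$$

Call a network in a cell of side $G$ *local* if its outlet is the corner and its labels are at most $2G^d$. For such a network put $c^+(S)=c(S)+G\log(2G/\eta)$.

PROPOSITION 3.2. *We have $\bar\gamma<\infty$. For every local network $S$ in a cell $\Lambda$ and every integer $y\ge0$,*
$$P(Y(S,\Lambda)\ge y)\le e^{Kc^+(S)-\bar\gamma y}.$$

For $x\in T\setminus\{0\}$, let $s_x$ be the number of descendants of $x$, including $x$, and put
$$\omega_x=\log(2s_x)+\log^+(1/r_x)+r_x^d.$$

PROPOSITION 3.3. *Let $M\ge1$ and $0<\varepsilon<1$. There is a finite set of pairs $(\eta,G)$ such that the following holds for all large $n$. If $\#T=n$ and $\sum\omega_x\le Mn$, then for one of these pairs, and some grid of cells of side $G$, there are local networks $S_\Lambda$ in some of the cells such that:*

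(a) $\sum_\Lambda c^+(S_\Lambda)\le K\varepsilon Mn$;

(b) $\sum_\Lambda Y(S_\Lambda,\Lambda)\ge n-K\varepsilon Mn$;

(c) *all the $S_\Lambda$ lie in one connected set of at most $K\varepsilon Mn$ sites containing $0$.*

PROOF OF PROPOSITION 3.1. Let $F^+$ be the $3d\eta$-neighborhood of $F(S)$. Obtain $X'$ from $X$ by deleting all points of $F^+$ whose NN distance is less than $\eta$. No point $x_i$ in the definition of a drained point is deleted. We construct a finite set $W$ such that, in $X'\cup W$, all drained points lie in one component with $W$.

*A tree on a fine lattice.* Put $a=\eta/(100d)$. Call a vertex of $a\mathbb Z^d$ *free* if its $\ell^\infty$ distance from $X'$ exceeds $2a$. Near $F(S)$ the other vertices form small boxes, one around each point of $X'$, and these points are at least $\eta$ apart. As $d\ge2$, a nearest-neighbor lattice path can be rerouted around each box that it meets.

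Choose a free vertex $u_z$ in each $Q_z$, $z\in S$. Let $z'$ be an adjacent site with a larger label, or $z'=z$ if $z$ is the outlet. Join every free vertex within distance $\eta$ of $Q_z$ to $u_{z'}$ by a path of free vertices that stays within $2\sqrt d\,\eta$ of $Q_z$. This can be done in fewer than $L=L(d)$ steps. Give the $i$th vertex of such a path the value $Lh(z)+i$, starting from $i=0$. Let $q(u)$ be the largest value that $u$ receives.

If $z$ is not the outlet, the endpoint $u_{z'}$ also starts a path for $z'$, and there it receives a larger value. So every vertex used, except the one chosen for the outlet, has a lattice neighbor with larger $q$. Choosing such a neighbor as its parent gives a rooted tree. This tree has at most $K\#S$ vertices, and $\sum\log(2q(u)/\eta)\le Kc(S)$.

*The wire.* Subdivide each edge at its midpoint, and put $b=a/2$. Give an old vertex $u$ the label $2q(u)$, and give the midpoint of the edge to its parent the label $2q(u)+1$. Labels increase toward the root. Nodes joined by an edge are at distance $b$, and all other pairs are at distance at least $\sqrt2b$.

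The set $W$ has one point $w_u$ for each node $u$. The point of the root lies within $b/100$ of the root. If $u$ has label $k$ and parent $u'$, we require
$$\Bigl|w_u-w_{u'}-\Bigl(1+\frac1{100k^2}\Bigr)(u-u')\Bigr|<\frac b{1000k^3}.\tag{3}$$
The labels along a branch are distinct, so $|w_u-u|<0.03b$.

Since $k^{-2}-(k+1)^{-2}\ge\frac34k^{-3}$, the edge from a point of $W$ to its parent is shorter than the edges to its children. All these edges are shorter than $1.02b$. Every other pair of points of $X'\cup W$ that includes a point of $W$ is more than $1.3b$ apart. Hence each point of $W$ other than the root has its parent as NN, and $W$ lies in one component. By (3), the admissible sets $W$ have Lebesgue measure at least $e^{-Kc(S)}$.

Now consider a drained point, and let $\xi\in F(S)$ lie in the closure of $B(x_k,t_k)$. The set $B(x_k,t_k)\cap B(\xi,\eta)$ contains a ball of radius $\eta/2$, and therefore a ball of radius $\eta/4$ with no point of $X$. The lattice vertex nearest the center of this last ball is free and belongs to the tree, and its wire point lies in the ball. So the NN of $x_k$ in $X'\cup W$ belongs to $W$. For $i<k$, the NN of $x_i$ is $x_{i+1}$ or a point of $W$. Thus all drained points lie in the component of $W$.

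*The cost.* Let $\mathcal E$ be the event that a component with at least $y$ points meets $F^+$. Then $P(\mathcal E)\le V(F^+)\sigma(y)$. Let $\mathcal A$ be the set of configurations $\chi$ that have at most $K\#S$ points in $F^+$ and satisfy
$$\sum_{N\le K\#S}\frac1{N!}\int_{(F^+)^N}\mathbf 1\bigl\{\chi\cup\{w_1,\dots,w_N\}\in\mathcal E\bigr\}\,dw\ge e^{-Kc(S)}.$$
We have shown that $Y(S,\mathbb R^d)\ge y$ implies $X'\in\mathcal A$. Two applications of the Mecke formula give
$$P(Y(S,\mathbb R^d)\ge y)\le E\sum_{Z\subset X\cap F^+}\mathbf 1\{X\setminus Z\in\mathcal A\}=e^{V(F^+)}P(X\in\mathcal A)$$
and
$$e^{-Kc(S)}P(X\in\mathcal A)\le E\sum_{\substack{W\subset X\cap F^+\\ \#W\le K\#S}}\mathbf 1\{X\setminus W\in\mathcal A,\ X\in\mathcal E\}\le4^{K\#S}P(\mathcal E).$$
Since $V(F^+)\le K\#S$, the proposition follows. □

To join many cells we need the following lemma, which fails for $d=1$.

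LEMMA 3.4. *Let $G,A,l$ be positive integers. There is a network with outlet $0$ and all labels larger than $A$, which contains $G\{0,\dots,2^l-1\}^d$, lies in its convex hull, and has cost at most $K2^{dl}G\log(2AG/\eta)$.*

PROOF. For $0\le i<l$, join each of the $2^{d(l-i)}$ given sites in $2^iG\mathbb Z^d$ to the corner of the dyadic box of side $2^{i+1}G$ that contains it. This takes a straight path of $0$ or $2^iG$ steps. Give its $k$th site the label $A+2^{i+1}G+k$. A site that receives several labels keeps the largest.

For $i<l-1$, the end of each path starts a path at the next level, with a larger label. So we have a network. Its cost is at most
$$\sum_i2^{d(l-i)}\,2^{i+1}G\,\log\frac{2(A+2^{i+2}G)}{\eta},$$
which is at most $K2^{dl}G\log(2AG/\eta)$ because $d\ge2$. □

PROOF OF PROPOSITION 3.2. Given $m\ge2$, choose $l$ with $2^{d(l-1)}<m\le2^{dl}$. Place translates of $S$ in $m$ of the cells whose corners appear in Lemma 3.4, and add the network of that lemma with $A=2G^d$. Keeping the largest label at each site, we obtain a network of cost at most $Kmc^+(S)$.

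The numbers of points drained within different cells are independent. So for $y\ge1$, Proposition 3.1 gives
$$P(Y(S,\Lambda)\ge y)^m\le e^{Kmc^+(S)}\sigma(my).$$
As $\sigma$ is monotone, $\bar\gamma=\limsup_m-(my)^{-1}\log\sigma(my)$. Therefore
$$\bar\gamma y\le Kc^+(S)-\log P(Y(S,\Lambda)\ge y).$$

To see that $\bar\gamma$ is finite, take $\eta=1$, $G=10$, $y=1$, and let $S$ be the diagonal from $(5,\dots,5)$ to $0$. With positive probability the cell contains just one point, lying in $[5,6)^d$, and that point is drained. □

PROOF OF PROPOSITION 3.3. We first choose a small scale $\eta$ and a large scale $H$ at which the tree is sparse.

*The scales.* Put $J=\lceil1/\varepsilon\rceil$. For each $x$, the sum of $2^jr_x$ over those $j$ with $r_x<2^{-j}$ is at most 2. Hence there is $\eta=2^{-j}$, with $J\le j<2J$, such that
$$\sum_{x:\,r_x<\eta}\frac{r_x}{\eta}\,\omega_x\le2\varepsilon Mn.\tag{4}$$

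Put $\delta=\varepsilon^24^{-J}$ and $t(I)=\#\{x:s_x\ge2^I\}$. We have $\sum_{I\ge1}t(I)\le2Mn$, while $\sum1/I$ diverges. So there is an $I$, in a finite range depending only on $\varepsilon$, such that $H=2^I\ge1/\delta$ and $It(I)\le\delta Mn$. Writing $D=1/\varepsilon$, we get
$$It(I)D/\eta\le\varepsilon Mn,\qquad D/\eta\le\varepsilon H.\tag{5}$$
Let $G=H^2$. We take $n$ so large that $IG\le\varepsilon n$ for all possible $I$.

*The skeleton.* Let $\Sigma$ consist of the origin, the points of $T$ with $r_x<\eta$, and the points of $T$ with $s_x\ge H$ and $r_x\le D$. For $0\le i\le I$, let $\Sigma_i$ consist of the origin and the points of $\Sigma$ with $s_x\ge2^i$. Each $\Sigma_i$ is a subtree of $T$.

Draw the edges of $\Sigma_i$ as segments, and let $S_i$ be the set of sites whose cubes meet this drawing. Then $S_i$ is connected and contains $0$, and
$$\#S_i\le K\Bigl(1+\sum_{x\in\Sigma_i\setminus\{0\}}r_x/\eta\Bigr).$$
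From (4), (5) and the definition of $\omega_x$ we obtain
$$\sum_{i=0}^I\#S_i+\#S_0\log(2/\eta)+I\,\#S_I\le K\varepsilon Mn.\tag{6}$$

Let $i<I$. Edges of $\Sigma_i$ that are not in $\Sigma_{i+1}$ are shorter than $\eta$, and $s_x$ increases along the path to the root. So each site of $S_i$ can be joined to $S_{i+1}$ by at most $2^i$ steps inside $S_i$. Give $z\in S_i\setminus S_{i+1}$ the label
$$h(z)=2^{i+1}-\operatorname{dist}_{S_i}(z,S_{i+1})\in[2^i,2^{i+1}).$$
From every site of $S_0\setminus S_I$, a path with increasing labels then leads to $S_I$ in fewer than $H$ steps. By (6),
$$\sum_{z\in S_0\setminus S_I}\log(2h(z)/\eta)\le K\varepsilon Mn.\tag{7}$$

*The cells.* Call a point *marginal* if its site is within $\ell^\infty$ distance $3\varepsilon H^2$ of another cell. For a uniformly shifted grid, a given point is marginal with probability at most $6d\varepsilon$, and a given site is adjacent to another cell with probability at most $2d/G$. We can therefore fix a grid for which $T$ has at most $18d\varepsilon n$ marginal points, and the number $b$ of sites of $S_I$ adjacent to another cell is at most $6d\,\#S_I/G$.

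As $S_I$ is connected, the sets $S_I\cap\Lambda$ have at most $b+1$ connected components altogether. In each cell $\Lambda$ that meets $S_I$, join each of these components to the corner by a path of at most $G$ sites. This gives a connected set, which we label by $H+G^d$ minus the distance to the corner within the set.

Add the remaining sites of $S_0\cap\Lambda$ from which an increasing path reaches $S_I$ inside $\Lambda$, with their labels $h$. The result is a local network $S_\Lambda$. Since $\log(4G^d/\eta)\le KI$, (6) and (7) give
$$\sum_\Lambda c^+(S_\Lambda)\le K\varepsilon Mn+KI\bigl(\#S_I+(b+1)G\bigr)\le K\varepsilon Mn.$$
This is (a). The union of $S_0$ and the joining paths is a set as required in (c).

For (b), note that $T$ has at most $Mn/D^d\le\varepsilon Mn$ points with $r_x>D$, and at most $Mn/\log(1/\eta)\le2\varepsilon Mn$ points with $r_x<\eta$. It has $t(I)\le\varepsilon Mn$ points with $s_x\ge H$. Discard all of these, the origin, and the marginal points.

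From any remaining point $x$, the arrows reach $\Sigma$ in at most $H$ steps, each of length between $\eta$ and $D$. By (5), the corresponding balls lie within distance $\varepsilon H^2\eta$ of $x$. From the site at which $\Sigma$ is reached, an increasing path leads to $S_I$ in fewer than $H\le\varepsilon H^2$ steps. As $x$ is not marginal, all of this happens inside its cell $\Lambda$. So $x$ is drained by $S_\Lambda$ within $\Lambda$. □

It remains to justify the assumption on $\sum\omega_x$.

LEMMA 3.5. *For every $\Gamma<\infty$ there is $M\ge1$ such that*
$$P\Bigl(\#T=n,\ \sum\omega_x>Mn\Bigr)\le e^{-\Gamma n}\qquad\text{for all }n.$$

PROOF. The centers of two balls $B_x$ that contain a given location subtend an angle larger than $\pi/3$ there. So no location lies in more than $K_d$ of these balls, where $K_d$ is the kissing number. Hence $V(\bigcup B_x)\ge\sum v_x/K_d$, as in [6, Lemma 2.4].

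Let $\pi_d$ be the volume of the unit ball, and put $\beta=\min\{1,\pi_d/(2K_d)\}$. The function
$$\exp\{\beta\log^+(1/|e|)+\beta|e|^d-\pi_d|e|^d/K_d\}$$
is integrable over $e\in\mathbb R^d$. Suppose the edge vectors of a given rooted tree are independent, with density proportional to this function. By the hook formula for trees [5, Section 5.1.4], their lengths increase away from the root with probability $\prod1/s_x$.

There are $n^{n-2}$ labeled trees on $n$ vertices, so the Mecke formula gives
$$E\bigl[e^{\beta\sum\omega_x};\ \#T=n\bigr]\le\frac{n^{n-2}}{(n-1)!}\,K^n\max_{\text{trees}}\prod_x\frac{(2s_x)^\beta}{s_x}\le(2eK)^n.$$
Now use Markov's inequality. □

PROOF OF THEOREM 1.2. We know that $c_1\le\bar\gamma<\infty$. Fix $\theta\in(0,\bar\gamma)$, and take $M$ from Lemma 3.5 with $\Gamma=\bar\gamma$. By Proposition 3.2, every local network satisfies
$$Ee^{\theta Y(S,\Lambda)}\le e^{K_\theta c^+(S)},$$
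where $K_\theta$ depends only on $d$ and $\theta$. Distinct cells are independent. So a fixed family of networks satisfying (a) of Proposition 3.3 satisfies (b) with probability at most $\exp\{-\theta n+K_\theta\varepsilon Mn\}$.

The number of choices of $\eta$, $G$ and the grid does not depend on $n$. There are at most $e^{Kk}$ connected sets of at most $k$ sites containing $0$, and each has at most $2^k$ subsets. By (c), there are thus at most $e^{K\varepsilon Mn}$ choices for the sets $S_\Lambda$. Consequently
$$\limsup_{n\to\infty}\frac1n\log P(\#T=n)\le\max\{-\bar\gamma,\ -\theta+K_\theta\varepsilon M\}.$$
Let $\varepsilon\to0$ and then $\theta\uparrow\bar\gamma$. By (1), $\liminf-n^{-1}\log\sigma(n)\ge\bar\gamma$, so the limit exists. □

PROOF OF COROLLARY 1.3. The upper bound follows from $P(N_L\ge n)\le L\sigma(n)$.

For the lower bound, call $x$ *rich* if it belongs to a connected subgraph of $n$ points whose NN distances are all at most $n$. This property depends only on the points within distance $n^2+n$ of $x$. If $\#\mathcal C\ge n$ and the origin is not rich, then some point $x$ has $r_x>n$ and $r_x\ge|x|-n^2$. As $d\ge2$, the probability of this is superexponentially small in $n$. So rich points have intensity $e^{-(\gamma_d+o(1))n}$.

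Unit cubes with more than $n^2$ points contribute a superexponentially small amount to this intensity. Hence a unit cube contains a rich point with probability $e^{-(\gamma_d+o(1))n}$. The large cube contains at least $L/(Kn^2)^d$ unit cubes for which these events are independent. Take $n=\lfloor(1-\varepsilon)\gamma_d^{-1}\log L\rfloor$. □

**4. Proof of Theorem 1.4.** Both parts rest on an expansion with positive terms. For $z>1$ and a finite rooted tree $t$, let $\phi_z(t)$ be the product, over the vertices other than the root, of $z-1$ for a leaf and $z$ otherwise. Expand $(1+(z-1))^{\#T-1}$ as a sum over subsets of $T\setminus\{0\}$, and group the subsets by the rooted subtree they span. This gives
$$z^{\#T-1}=\sum_{t\subset T}\phi_z(t).\tag{8}$$

Let $R(v)$ be the radius of a ball of volume $v$. List the points of a subtree as $x_0=0,x_1,\dots,x_k$, in increasing order of $v_i=v_{x_i}$, and let $f(i)<i$ be the index of the parent of $x_i$. By the Mecke formula,
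$$Ez^{\#T-1}=\sum_{k\ge0}\sum_f\phi_z(f)\int_{0<v_1<\dots<v_k}E\bigl[\mathbf 1_{\rm valid}\,e^{-V(B_1\cup\dots\cup B_k)}\bigr]\,dv.\tag{9}$$
Here $x_i=x_{f(i)}+R(v_i)\theta_i$, the $\theta_i$ are independent uniform unit vectors, and $B_i=B(x_i,R(v_i))$. "Valid" means that for each $i\ge1$, the listed point nearest to $x_i$ is its parent.

Replace the expectation inside (9) by $e^{-\sum v_i}$, restrict the integral to $v_1>s$, and call the resulting series $g_z(s)$. Consider a branching process started from one individual at time $s$, in which every individual gives birth at rate $e^{-v}$ at time $v$. By (8), $g_z(s)=Ez^{Z-1}$, where $Z$ is the total size of this process. It is a Yule process run for time $u=e^{-s}$, so
$$g_z(s)=\sum_{j\ge1}e^{-u}(1-e^{-u})^{j-1}z^{j-1}.\tag{10}$$

We use three elementary facts.

- $R(v)/R(1)=v^{1/d}\to1$ as $d\to\infty$.
- For a unit vector $e$ and $t>0$, we have $P(\theta_1\cdot e\ge t)\le e^{-dt^2/2}$.
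- Two balls of radius at most $r$, with centers at least $r$ apart, intersect in a set of volume at most $(\sqrt3/2)^dV(B(0,r))$.

PROOF OF THEOREM 1.4(i). On $\mathcal R$, expand $z^{\#T-2}$ over the subsets that omit both points of the mini-loop. This gives a formula like (9) for $E[z^{\#\mathcal C-2};\mathcal R]$. Now $x_1$ is the partner of the origin and carries no weight. Also, the ball $B_0=B(0,R(v_1))$ must contain no point other than the origin.

Fix $k$, $f$ and the $v_i$. As $d\to\infty$, the $\theta_i$ become orthogonal in probability. Points that are not joined by an edge are then at distance at least $(\sqrt2-o(1))R(1)$, so the configuration is valid with probability tending to 1. In a valid configuration the overlaps of the balls tend to zero, by the third fact. So the integrand converges to $e^{-2v_1-v_2-\dots-v_k}$. By bounded convergence, the part of the expansion with $k\le N$ and $v_k\le M$ converges.

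The rest of the expansion is at most
$$E\Bigl[z^{\#\mathcal C};\ \#\mathcal C>N\text{ or }\max_{x\in T\setminus\{0\}}v_x>M\Bigr].$$
By mass transport, the expected number of $x\in T\setminus\{0\}$ with $v_x>M$ is at most
$$E[\#\mathcal C;\ v_0>M]\le\bigl(E(\#\mathcal C)^2\bigr)^{1/2}e^{-M/2}.$$
If $1<z<e^{c_1/2}$, Theorem 1.1 and the Cauchy–Schwarz inequality show that the remainder tends to zero as $N,M\to\infty$, uniformly in $d$. For such $z$ we conclude that
$$\lim_{d\to\infty}E[z^{\#\mathcal C-2};\mathcal R]=\int_0^\infty e^{-2s}g_z(s)^2\,ds,$$
with one factor $g_z(s)$ for each point of the mini-loop.

The uniform exponential tail allows us to compare coefficients. Using (10) and substituting $u=e^{-s}$, we find
$$P(\mathcal R,\ \#\mathcal C=n)\to(n-1)\int_0^1ue^{-2u}(1-e^{-u})^{n-2}\,du.$$
The formula now follows from (1), and the convergence of moments from Theorem 1.1. □

PROOF OF THEOREM 1.4(ii). Fix $z>e/(e-1)$. It suffices to show that $Ez^{\#T}=\infty$ for all large $d$, since this implies $\gamma_d\le\log z$.

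By (10) there is $s>0$ with $g_z(s)=\infty$. Let $g_{N,M}$ be the part of the series $g_z(s)$ with $k\le N$ and $v_k\le M$, where $M>s$. It can be made as large as we like. We bound (9) from below by keeping only trees that consist of a trunk with $m=4^l$ points and one bush at each point of the trunk.

*The trunk.* Apply Lemma 3.4 in dimension 2, with $G=A=\eta=1$. It gives a network on $\{0,\dots,2^l-1\}^2$ with $\sum\log(2h)\le Cm$, where $C$ is absolute. For each site $y\ne0$, choose an adjacent site with a larger label as its parent.

The trunk has one point $x_y$ for each site, with $x_0=0$. For $y\ne0$ we require
$$\frac s2+\frac{s}{2(h(y)+1)}<v_{x_y}<\frac s2+\frac s{2h(y)},$$
so that edge lengths increase away from the root. We also require the first two coordinates of $x_y$ to lie in the square $R(1)d^{-1/2}(y+[-\frac12,\frac12)^2)$. The density of the first two coordinates of $\sqrt d\,\theta_1$ converges locally uniformly to the standard normal density. So for large $d$, given the position of its parent, $x_y$ lands in its square with probability at least an absolute constant $\beta>0$.

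*The bushes.* Each trunk point carries a subtree of at most $N$ further points, with all values of $v$ in $(s,M)$. A tree determines its trunk and its bushes, so nothing is counted twice. Since $z-1>1/2$, its weight $\phi_z$ is at least $2^{-(m-1)}$ times the product of the weights of the bushes.

*Validity.* Place the points one at a time, parents first. Require each new point to be at distance more than $R(M)$ from all earlier points other than its parent. This makes the configuration valid.

Only earlier points within distance $2R(M)$ of the parent can violate the requirement. Their trunk points lie within $(2N+2)R(M)$ of the trunk point of the parent. There is one trunk point per square, so for large $d$ there are at most $C(N)d$ such earlier points, whatever the value of $m$.

Each of them is at distance at least $R(s/2)$ from the parent. The new point can come within $R(M)$ of such a point only if the corresponding angle at the parent has cosine at least
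$$1-\frac{R(M)^2}{2R(s/2)^2},$$
which exceeds $1/3$ for large $d$. So the conditional probability of a violation is at most $C(N)de^{-d/18}$. For large $d$, uniformly in $m$, each trunk point therefore meets both requirements with conditional probability at least $\beta/2$, and each bush is placed successfully with conditional probability at least $1/2$.

Finally, $V(\bigcup B_i)\le\sum v_i$. Hence (9) yields
$$Ez^{\#T-1}\ge\Bigl(\frac{g_{N,M}}2\Bigr)^m\prod_{y\ne0}\frac{\beta se^{-s}}{8h(y)(h(y)+1)}\ge(c_s\,g_{N,M})^m,$$
where $c_s>0$ depends only on $s$. Choose $N$ and $M$ with $c_sg_{N,M}>1$, then take $d$ large, and let $m\to\infty$. □
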